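\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\title{Generalized Erd\H{o}s--Ginzburg--Ziv constants for $\Z_2^d$\\ up to the Plotkin bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\s_{2m}(\Z_2^d)$ be the least length that forces a sequence over $\Z_2^d$ to contain $2m$ terms with zero sum. For large $m$ and all $d\le(4-\eps)m$, we determine this constant exactly when $m$ is even, and within $4$ when $m$ is odd. For even $m$, the answer is the one conjectured by Gao, Han, Peng and Sun. The range is asymptotically best possible: if $3\nmid m$, their formula fails at $d=(4+\eps)m$. The main tool is a local limit theorem for the weights of linear codes. It shows that every long binary linear code of length $n$ and dimension $k$ has words of all weights divisible by $4$ between $(n-k)/2+\eps n$ and $k-\eps n$.
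\end{abstract}

\section{Introduction}

For a finite abelian group $G$ and a multiple $r$ of its exponent, the generalized Erd\H{o}s--Ginzburg--Ziv constant $\s_r(G)$ is the least $n$ such that among any $n$ elements of $G$, not necessarily distinct, some $r$ have sum zero. We study $G=\Z_2^d$ and abbreviate $\s_{2m}(\Z_2^d)$ to $\s_{2m}(d)$. In coding terms, the question is how large a binary linear code can be if it misses the single weight $2m$.

Sidorenko~\cite{Sid} found $\s_{2m}(d)$ for $d\le 2m+1$ and conjectured its values up to $d\approx3m$. A broader conjecture of Gao, Han, Peng and Sun~\cite{GHPS} says that the best way to avoid weight $2m$ is to take a longest code of distance $2m+1$ and append $2m-1$ unconstrained coordinates. Sidorenko disproved this for odd $m\ge3$, and suggested that it holds for all even $m$.

We find, asymptotically, how far this suggestion is correct. For large even $m$, it holds for all $d\le(4-\eps)m$, and the Griesmer bound then gives $\s_{2m}(d)$ explicitly. It fails just beyond $d=4m$ whenever $3\nmid m$. For large odd $m$, we determine $\s_{2m}(d)$ within $4$ in the same range.

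The difficulty is that the algebraic method of \cite{EFIN,Sid} produces only weights that are roughly as large as the redundancy of the code, or larger. Plotkin's averaging argument reaches half the redundancy, but does not control the exact weight. We show how to reach prescribed weights all the way down to the Plotkin bound.

Sections~\ref{sec:codes}, \ref{sec:forbidden} and~\ref{sec:EGZ} collect what we need on optimal codes, on forbidden weights, and on zero-sum constants. The results are stated in Section~\ref{sec:summary} and proved in Section~\ref{sec:proofs}.

\section{Linear binary codes of large distance}\label{sec:codes}

All codes are binary and linear; see \cite{MS} for background. We identify a vector $x\in\F_2^n$ with its support and write $|x|$ for its weight. The product $xy$ is taken coordinatewise, and $\one$ is the all-ones vector. The \emph{support} of a code is the union of the supports of its words. A code is \emph{even} if all its weights are even. Its \emph{redundancy} is its length minus its dimension. Let $N(d,2m+1)$ be the greatest length of a code with redundancy $d$ and distance at least $2m+1$.

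Put
\[
 g_j=\sum_{i=0}^{j-1}\left\lfloor \frac{2m}{2^i}\right\rfloor ,
 \qquad\text{so that}\qquad
 4m(1-2^{-j})-j\;\le\; g_j\;\le\;4m(1-2^{-j}).
\]
By the Griesmer bound, a code of dimension $j$ and distance at least $2m+1$ has redundancy at least $g_j$. Baumert and McEliece~\cite{BM} proved that this bound is attained when $j$ is fixed and the distance is large. Fix $\eps>0$, let $m$ be large, and let $d\le(4-\eps)m$. Then
\[
 \kappa(d)=\max\{j\ge0:\ g_j\le d\}
\]
is bounded in terms of $\eps$, and therefore
\begin{equation}\label{eq:N}
 N(d,2m+1)=d+\kappa(d).
\end{equation}

For $d>4m$ we use the linear programming bound. Here $H$ is the binary entropy function.

\begin{theorem}[\cite{MRRW}]\label{th:MRRW}
Fix $0<\xi<1$. Codes of length $n\to\infty$ and distance at least $(1-\xi-o(1))n/2$ have rate at most $H\bigl((1-\sqrt{1-\xi^2})/2\bigr)+o(1)$.
\end{theorem}

We also need an analogue of Kneser's theorem. For subspaces $U,V$ of $F^n$, let $UV$ be the span of the products $uv$ with $u\in U$, $v\in V$.

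\begin{theorem}[Mirandola and Z\'emor \cite{MZ}]\label{th:Kneser}
Let $F$ be any field, and let $U,V\subseteq F^n$ be nonzero subspaces. If $0$ and $\one$ are the only vectors $e\in\{0,1\}^n$ with $eUV\subseteq UV$, then $\dim UV\ge\dim U+\dim V-1$.
\end{theorem}

\section{Codes that miss a weight}\label{sec:forbidden}

Write $R_{2m}(n)$ for the least redundancy of a code of length $n$ that misses weight $2m$. Enomoto, Frankl, Ito and Nomura~\cite{EFIN} determined it for $n\le4m$, and Sidorenko~\cite{Sid} added the next few values of $n$. The case of fixed $m$ is treated in \cite{BCZ}, and forbidden intervals of weights in \cite{AAB}. The following statement is a consequence of the binormal form of \cite{EFIN}.

\begin{lemma}[{\cite[Lemma 2.2]{EFIN}}]\label{th:EFIN}
Let $n>2\rho$ be odd. A binary $\rho\times n$ matrix of rank $\rho$ with all row sums zero has $\rho$ disjoint pairs of columns whose differences are linearly independent.
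\end{lemma}

A code may miss a weight because it misses a whole residue class, as do the divisible codes of Ward~\cite{Ward}. To treat residues modulo powers of two we use standard facts on Boolean polynomials.

\begin{observation}\label{th:poly}
If $M$ is a power of $2$, then by Lucas' theorem the indicator of $|x|\equiv w\pmod M$ is a polynomial over $\F_2$ of degree less than $M$. A nonzero polynomial function of degree at most $D$ on $\F_2^k$ equals $1$ on at least a $2^{-D}$ fraction of the points. It also equals $1$ somewhere within Hamming distance $D$ of any given point: move that point to the origin and take a minimal monomial.
\end{observation}

Put $e(\theta)=e^{2\pi i\theta}$. For a complex function $g$ on a finite binary vector space, the Gowers norm is defined by
\[
 \|g\|_{U^K}^{2^K}=\E_{u,h_1,\dots,h_K}\prod_{\omega\in\{0,1\}^K}
 \mathcal C^{|\omega|}g(u+\omega_1h_1+\dots+\omega_Kh_K),
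\]
where $\mathcal C$ is complex conjugation. If $|F_t|\le1$ and $F_t$ does not depend on $h_t$, then $K$ applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:CS}
 \Bigl|\E_{h_1,\dots,h_K}\;g(u+h_1+\dots+h_K)\prod_{t=1}^KF_t(h_1,\dots,h_K)\Bigr|\le\|g\|_{U^K}
\end{equation}
for every $u$; see \cite[Appendix B]{GT}. In particular, $|\E g|\le\|g\|_{U^K}$. These norms have been applied to residues of the Hamming weight in \cite{VW}, and to linear secret sharing in \cite{Nguyen}.

The \emph{bias} of a multilinear form $\Phi(h_1,\dots,h_b)$ over $\F_2$ is $\E(-1)^\Phi$. It equals the probability that $\Phi(h_1,\dots,h_{b-1},\cdot)$ is identically zero.

\begin{theorem}[Bhowmick and Lovett \cite{BL}; Janzer \cite{Janzer}]\label{th:rank}
A $b$-linear form over $\F_2$ with bias at least $\beta>0$ is a sum of $O_{b,\beta}(1)$ products of two multilinear forms in complementary nonempty sets of the variables.
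\end{theorem}

\section{Zero-sum subsequences of prescribed length}\label{sec:EGZ}

The constants $\s_r(G)$ originate in the theorem of Erd\H{o}s, Ginzburg and Ziv~\cite{EGZ} and were introduced by Gao~\cite{Gao}. For recent work, see \cite{WZ,ZZ}.

The zero-sum subsequences of even length in a sequence of $n$ elements of $\Z_2^d$ form an even code of redundancy at most $d+1$. Passing to a subcode, we obtain the following.

\begin{observation}\label{th:translate}
If $d<n<\s_{2m}(d)$, then some even code of length $n$ and redundancy $d+1$ misses weight $2m$.
\end{observation}

The columns of a parity-check matrix of a code of distance at least $2m+1$, together with $2m-1$ zero vectors, show that
\begin{equation}\label{eq:lower}
 \s_{2m}(d)\ge N(d,2m+1)+2m .
\end{equation}
For $\Z_2^d$, Conjecture~4.6 of \cite{GHPS} asserts equality here. Equality was proved in \cite{Sid} for $m=2$, for $d\le2m$, and for $d=2m+1$ with $m$ even. For odd $m$, the doubling construction of \cite[Theorems 5.1, 5.2 and 5.4]{Sid} gives
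\begin{equation}\label{eq:lowerodd}
 \s_{2m}(d)\ge 2N(d-1,2m+1)+3 .
\end{equation}
Sidorenko conjectured that \eqref{eq:lower} is sharp for even $m$ and $2m<d<3m$, and that \eqref{eq:lowerodd} is sharp for odd $m$ and $2m<d\le3m$.

\section{Summary of results}\label{sec:summary}

Our first theorem applies to all long codes, with no assumption on the distance or the dual distance.

\begin{theorem}\label{th:weights}
For every $\eps>0$ and all sufficiently large $n$, a code of length $n$ and dimension $k$ has a word of weight $w$ whenever $4\mid w$ and
\[
 \frac{n-k}2+\eps n\;\le\; w\;\le\; k-\eps n .
\]
If $k\ge(1/2+\eps)n$, the same holds for every even $w$ in this interval.
\end{theorem}

The main result removes the error term in the dimension.

\begin{theorem}\label{th:even}
For every $\eps>0$, all sufficiently large even $m$, and all $d\le(4-\eps)m$,
\[
 \s_{2m}(d)\;=\;N(d,2m+1)+2m\;=\;d+2m+\kappa(d).
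\]
\end{theorem}

Thus, for large even $m$, the first values past the known range are
\[
 \s_{2m}(d)=d+2m+
 \begin{cases}
 1,& 2m\le d<3m,\\
 2,& 3m\le d<7m/2,\\
 3,& 7m/2\le d<7m/2+\lfloor m/4\rfloor .
 \end{cases}
\]
The first line is Sidorenko's conjecture for even $m$. Since $R_{2m}(n)\le d$ is equivalent to $n<\s_{2m}(d)$, we also get the following.

\begin{corollary}
Fix $\eps>0$. For large even $m$ and $2m\le n\le(6-\eps)m$, the number $R_{2m}(n)$ is the least redundancy of a code of length $n-2m+1$ and distance at least $2m+1$.
\end{corollary}

The constant $4$ in Theorem~\ref{th:even} cannot be increased.

\begin{theorem}\label{th:fail}
For every $\eps>0$ there is $c>0$ such that, if $m$ is sufficiently large, $3\nmid m$, and $(4+\eps)m\le d\le4.4m$, then
\[
 \s_{2m}(d)\ge N(d,2m+1)+2m+cm .
\]
\end{theorem}

For odd $m$, the bound \eqref{eq:lowerodd} is sharp up to an absolute constant.

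\begin{theorem}\label{th:odd}
For every $\eps>0$, all sufficiently large odd $m$, and $2m<d\le(4-\eps)m$,
\[
 2d+2\kappa(d-1)+1\;\le\;\s_{2m}(d)\;\le\;2d+2\kappa(d-1)+5 .
\]
\end{theorem}

We have not closed this gap. Our proofs need $m$ to be very large, and they give no upper bound for $d>4m$.

\section{Proofs of theorems}\label{sec:proofs}

We first find words with the right weight modulo a power of two. We then show how to turn such a congruence into an equality, and finally analyze the codes for which this fails.

Part (a) of the first lemma is the argument of \cite{EFIN}. Part (b) develops the argument used in \cite{Sid} for $d=2m+1$.

\begin{lemma}\label{th:pairs}
Let $A$ be an even code of length $n$ and redundancy $\rho+1$, where $n\ge2\rho+9$.
\begin{itemize}
\item[(a)] If $\rho\le h\le n-\rho$ and $|x|\equiv h\pmod2$, then $x+A$ contains a vector of weight $h$.
\item[(b)] If $\rho\ge1$, $|x|\equiv\rho-1\pmod 2$, and $x+A$ has no vector of weight $\rho-1$, then $A$ is spanned by words of weight $2$.
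\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof]
Take a parity-check matrix with first row $\one$ and delete that row. The columns form a sequence that affinely spans $\F_2^\rho$. Vectors of the required weight in $x+A$ correspond to subsequences of that length with a prescribed sum $t$.

If $n$ is even, set aside one term without changing the affine span. Adding the sum of the remaining terms to each of them gives a matrix as in Lemma~\ref{th:EFIN}. Hence the original sequence contains $\rho$ disjoint pairs with independent differences. Choose coordinates in which the $i$th difference is the $i$th unit vector. For (a), take any $h-\rho$ unpaired terms and a suitable term from each pair.

For (b), let $c_{ij}$, $i\ne j$, be the common $i$th coordinate of the two terms of pair $j$. Let $\emptyset\neq I\subseteq\{1,\dots,\rho\}$. Call a term \emph{available} if it is unpaired or lies in a pair indexed by $I$. Any $|I|-1$ available terms can be completed, by one term from each pair $j\notin I$, to $\rho-1$ terms whose sum agrees with $t$ outside $I$. This sum must differ from $t$ on $I$. Taking $I=\{i\}$ gives $\sum_{j\ne i}c_{ij}=t_i+1$. Consequently, for any $I$, no $|I|-1$ available terms have a sum with coordinates
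\[
 v_i=1+\sum_{j\in I\setminus\{i\}}c_{ij}\qquad(i\in I).
\]
For $I=\{i,j\}$, no available term has $i$th and $j$th coordinates $(1+c_{ij},1+c_{ji})$. Suppose that a term of a third pair $l$ does. Then for $I=\{i,j,l\}$ we have $v_i=v_j=0$. If $v_l=1$, the two terms of pair $l$ realize $v$. If $v_l=0$, two of nine unpaired terms agree on $I$ and realize $v$. Both are impossible.

Thus the sequence omits a pattern on every two coordinates. By the Sauer--Shelah lemma~\cite{Sauer}, it has at most $\rho+1$ distinct terms. So the words of weight $2$ span a space of dimension at least $n-\rho-1=\dim A$.
\end{proof}

Applying (a) to the even subcode gives the next statement.

\begin{corollary}\label{th:half}
Let $M\ge8$ be a power of $2$. If $\dim A\ge|\supp A|/2+M$, then for every $x$ the weights in $x+A$ take all residues modulo $M$ that have the parity of $|x|$.
\end{corollary}

Near $d=4m$ our codes have rate close to $1/3$, so we must exclude divisibility by $8$ at all rates above $1/3$. Codes with all weights divisible by $8$ are studied in \cite{BetMun,Liu}. We need a bound under a weaker hypothesis.

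\begin{lemma}\label{th:third}
Let $A$ be a code of length $n$ whose coordinate functionals are pairwise distinct. If $|xyz|$ is even for all $x,y,z\in A$, then $\dim A\le n/3$.
\end{lemma}

\begin{proof}[\bf Proof]
Discard the zero coordinate, if there is one. Call a set of coordinates \emph{null} if every product of three words has even weight on it. The coordinates can be partitioned into minimal nonempty null sets, and it suffices to treat the projection onto each of them. So assume that no nonempty proper subset is null. If $n$ is odd, append a zero coordinate. Then adjoin $\one$ to the code. The hypotheses and the minimality are preserved, and if the length grew by one, so did the dimension. We may therefore assume $\one\in A$.

Let $a_1,\dots,a_k$ be a basis of $A$. Let $F=\F_2(t_1,\dots,t_k)$ be the field of rational functions, let $V\subseteq F^n$ be the $F$-span of $A$, and put $x=\sum t_ja_j$. Then $VV\subseteq V^\perp$. The coordinates of $x$ are distinct and nonzero. Moreover $x^2=\sum t_j^2a_j\in V$, and likewise $x^4\in V$. Put
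\[
 U=\{y\in V:\ xy\in V\},\qquad u=\dim U,\qquad W=V+xV .
\]
Then $\one,x\in U$ and $\dim W=2k-u$. Since $\one,x,x^2\in V$, the space $W$ is self-orthogonal. Hence
\begin{equation}\label{eq:first}
 n\ge4k-2u .
\end{equation}

The derivations $\partial_j=\partial/\partial t_j$ preserve $V$. For $y\in U$ we get $a_jy=\partial_j(xy)-x\,\partial_jy\in W$. So $UV\subseteq W$, and
\[
 Z:=UUV=V+xV+x^2V\subseteq V^\perp .
\]
If $e\in\{0,1\}^n$ and $eZ\subseteq Z$, then $\sum_{i\in e}x_i^2v_iv_i'=0$ for all $v,v'\in A$. Comparing coefficients of $t_j^2$ shows that $e$ is null, so $e\in\{0,\one\}$. Any vector that stabilizes $UV$ also stabilizes $Z$. Two applications of Theorem~\ref{th:Kneser} now give $\dim Z\ge2u+k-2$.

Suppose $Z=V^\perp$. Then $x^4V\subseteq Z$, so $Z+x^3V$ is invariant under multiplication by $x$. It contains $\one$, and $x$ has distinct coordinates, so it is all of $F^n$. But it lies in $V^\perp+xx^2V$, which is orthogonal to $\one$. This contradiction shows that $n-k\ge2u+k-1$. Adding \eqref{eq:first} gives $2n\ge6k-1$, and so $n\ge3k$.
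\end{proof}

\begin{lemma}\label{th:residues}
For every power of two $M\ge8$ there is a constant $R$ such that each code $A$ of length $n$ has at least one of the following properties.
\begin{itemize}
\item[(i)] For every $x$, the weights in $x+A$ take all residues modulo $M$ that are congruent to $|x|$ modulo $4$.
\item[(ii)] For some $P\geq 0$ disjoint pairs of coordinates, the words of $A$ that are unions of these pairs form a subcode of dimension at least $\dim A-(n-2P)/3-R$.
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof]
Suppose that $w\equiv|x|\pmod4$, but no weight in $x+A$ is congruent to $w$ modulo $M$. Then
\[
 \sum_{j=0}^{M-1}\E_{a\in A}\,e\bigl(j(|x+a|-w)/M\bigr)=0 .
\]
By Observation~\ref{th:poly}, the four terms with $M\mid4j$ have sum at least $1/2$. So some other term has modulus at least $1/(2M)$. For that term, $j/M$ has reduced denominator $2^b$ with $b\ge3$.

The $b$th difference of $|x+a|$ in the directions $h_1,\dots,h_b$ is a sum of $|h_1\cdots h_b|$ terms $\pm2^{b-1}$. Thus the $2^b$th power of the $U^b$ norm of $e(j|x+a|/M)$ is the bias of the form
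\[
 \Phi_b(h_1,\dots,h_b)=|h_1\cdots h_b|\bmod2
\]
on $A$. By Theorem~\ref{th:rank}, $\Phi_b=\sum_{i=1}^{r}\alpha_i\beta_i$, where $r=O_M(1)$ and no $\alpha_i$ involves $h_b$.

Substitute $h_2=\dots=h_{b-1}$. Each $\alpha_i$ becomes a polynomial in $(h_1,h_2)$ of degree less than $b$ that vanishes at the origin. By Observation~\ref{th:poly}, applied to $\prod(1+\alpha_i)$, they all vanish with probability at least $2^{-rb}$. When they do, $\Phi_3(h_1,h_2,\cdot)=0$. So $\Phi_3$ has bias at least $2^{-rb}$, and Theorem~\ref{th:rank} applies to it. Each resulting product has a linear factor. Hence $\Phi_3$ vanishes on a subcode $A'$ of codimension at most $R=O_M(1)$.

Choose as many disjoint pairs of coordinates as possible such that the two functionals in each pair agree on $A'$. Let $P$ be their number. By Lemma~\ref{th:third}, the projection of $A'$ onto the other $n-2P$ coordinates has dimension at most $(n-2P)/3$. Its kernel gives (ii).
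\end{proof}

Call a code \emph{$K$-tame} if its support can be partitioned into $K$ sets, possibly empty, onto each of which the code projects surjectively. Let $\rk X$ be the dimension of the projection onto $X$. By Edmonds' theorem~\cite{Edmonds}, a code is $K$-tame if and only if $|X|\le K\rk X$ for every subset $X$ of its support. We use four facts.
\begin{itemize}
\item[(T1)] A sum of two $K$-tame codes is $K$-tame. Indeed, if $Y$ and $Y'$ have partitions $(B_t)$ and $(B_t')$, use the sets $B_t\cup(B_t'\setminus\supp Y)$. So each code $A$ has a largest $K$-tame subcode $A^{[K]}$.
\item[(T2)] If $Y$ is $K$-tame and $|z\setminus\supp Y|\le K$, then $Y+\langle z\rangle$ is $K$-tame. Put the new coordinates into different parts.
\item[(T3)] If $A$ has length $n$, then $\dim A^{[K]}\ge\dim A-n/K$. As long as the support contains a set with $|X|>K\rk X$, pass to the subcode vanishing on $X$. This removes more than $K$ coordinates for each dimension lost.
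\item[(T4)] A subcode $A'$ of codimension one in a $K$-tame code $A$ is $2K$-tame, and $|\supp A\setminus\supp A'|\le K$. Indeed, ranks drop by at most one, and the lost coordinates have rank at most one in $A$.
\end{itemize}

The next lemma is the key to reaching the Plotkin bound. It says that every code almost consists of a tame part and words that are sparse off that part.

\begin{lemma}\label{th:frame}
Let $0<\delta<1$, $K=2\lceil\delta^{-2}\rceil$ and $n\ge1/\delta$. Every code $C$ of length $n$ and dimension $k$ contains a $K$-tame subcode $Y$, with support $T$, and words $z_1,\dots,z_\ell$ such that
\[
 |T|\le n-k+2\delta n,\qquad \ell\ge k-3\delta n,\qquad |z_i\setminus T|\le K,
\]
and each $z_i$ contains a coordinate $p_i\notin T$ that belongs to no other $z_j$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $j=\lceil\delta n\rceil$. We may assume $k>j$. Fix an information set $I$ of $C$. For $J\subseteq I$, let $C_J$ be the subcode vanishing on $I\setminus J$; it has dimension $|J|$. Call $p\in J$ \emph{active in $J$} if $p\in\supp C_J^{[K/2]}$. Words of $C_J$ are determined by their entries on $J$. So by (T3), at most $2n/K\le\delta^2n$ elements of $J$ are inactive.

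Averaging over subsets of size $j+1$, we find $J$ of size $j$ such that $p$ is active in $J\cup\{p\}$ for at least a $1-\delta$ fraction of the elements $p\in I\setminus J$. There are at least $(1-\delta)(k-j)\ge k-3\delta n$ such $p$. Put $Y=C_J^{[K]}$. Its support avoids $I\setminus J$, which gives the bound on $|T|$.

For each such $p$, choose a word $z$ containing $p$ in $A=C_{J\cup\{p\}}^{[K/2]}$. By (T4), the subcode $A\cap C_J$ is $K$-tame and hence lies in $Y$, and $|z\setminus T|\le K/2$. Finally, $z$ meets $I\setminus J$ only in $p$.
\end{proof}

We now prove the local limit theorem.

\begin{lemma}\label{th:LLT}
Fix $K\ge3$, $\eta>0$ and $s\in\{1,2\}$, and let $n$ be large. Let $Y\subseteq\F_2^n$ be $K$-tame with support $T$, and let $x\in\F_2^n$. Let $z_1,\dots,z_a$, with $a\ge\eta n$, be pairwise disjoint outside $T$. Suppose that adding any one $z_i$ to $x$ changes the weight outside $T$ by $\pm s$. Put $X=x+Y+\langle z_1,\dots,z_a\rangle$. If the mean weight of $X$ is within $\sqrt n$ of an integer $w$, and some weight in $X$ is congruent to $w$ modulo $2^K$, then $X$ contains a vector of weight $w$.
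\end{lemma}

\begin{proof}[\bf Proof]
After adding some of the $z_i$ to $x$, we may assume that all the changes are $+s$. Let $B_1,\dots,B_K$ be a partition of $T$ witnessing tameness. Write a uniformly random $c\in X$ as $x+y+\sum u_iz_i$ with $y\in Y$ and $u\in\F_2^a$. Then
\[
 |c|=s|u|+\zeta,\qquad \zeta=|x\setminus T|+\sum_{t=1}^K|c\cap B_t| .
\]
For each $t$ there is a linear map $y_t:\F_2^a\to Y$ such that $\pi_t(h)=\sum h_iz_i+y_t(h)$ vanishes on $B_t$. Replacing $c$ by $c+\pi_1(h^{(1)})+\dots+\pi_K(h^{(K)})$ preserves its distribution. The entries on $B_t$ then do not depend on $h^{(t)}$. So \eqref{eq:CS} gives
\begin{equation}\label{eq:vN}
 |\E\,g(u)e(\theta\zeta)|\le\|g\|_{U^K}
\end{equation}
for every function $g$ on $\F_2^a$ and every real $\theta$.

Put $g_\theta(u)=e(\theta s|u|)$, $\varphi(\theta)=\E\,e(\theta(|c|-w))$ and $q=2^{K-1}s$. The $K$th difference of a single bit is $\pm2^{K-1}$ if all $K$ directions equal $1$, and is zero otherwise. Therefore
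\[
 |\varphi(\theta)|^{2^K}\le\|g_\theta\|_{U^K}^{2^K}=\bigl(1-2^{1-K}\sin^2\pi q\theta\bigr)^a .
\]
Write $\theta=j/q+\beta$, where $0\le j<q$, $|\beta|\le1/(2q)$ and $\beta=\tau/\sqrt a$. Then
\begin{equation}\label{eq:decay}
 |\varphi(\theta)|\le\exp(-c_K\tau^2)
\end{equation}
for a constant $c_K>0$.

Fix $\tau$, and let $\lambda=\E g_\beta=e(\beta sa/2)\cos^a(\pi s\beta)$. We claim that $\|g_\beta-\lambda\|_{U^K}\to0$ as $a\to\infty$. Consider the $2^K$ variables
\[
 \bigl(|u+\omega_1h^{(1)}+\dots+\omega_Kh^{(K)}|-a/2\bigr)/\sqrt a,\qquad \omega\in\{0,1\}^K .
\]
Together they form a normalized sum of $a$ independent, identically distributed vectors with pairwise independent components. By the central limit theorem, they converge to independent normal variables. In the limit, the expectation defining the norm splits into factors of mean zero. This proves the claim.

Multiplication by $g_{j/q}$ preserves the $U^K$ norm, because all its $K$th multiplicative differences equal $1$. Apply \eqref{eq:vN} to $g_{j/q}(g_\beta-\lambda)$. With $\Delta=(\zeta+sa/2-w)/\sqrt a$, we get
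\[
 \varphi(\theta)=\exp(-\pi^2s^2\tau^2/2)\;\E\bigl[e(j(|c|-w)/q)\,e(\tau\Delta)\bigr]+o(1),
\]
uniformly in $X$ and $w$. By \eqref{eq:decay} and dominated convergence, we may integrate over $\tau$ and sum over $j$. The result is
\begin{equation}\label{eq:LLT}
 \sqrt a\,\Pr(|c|=w)=\frac qs\sqrt{\frac2\pi}\;
 \E\Bigl[1_{\{|c|\equiv w \ (\mathrm{mod}\ q)\}}\exp(-2\Delta^2/s^2)\Bigr]+o(1).
\end{equation}
Since $q\mid2^K$, Observation~\ref{th:poly} shows that the congruence has probability at least $2^{-q}$. The entries of $c$ on each $B_t$ are independent, so $\zeta$ has standard deviation at most $K\sqrt n/2$. Also $|\E\Delta|\le\eta^{-1/2}$. By Chebyshev's inequality, $|\Delta|=O_{K,\eta}(1)$ outside an event of probability at most $2^{-q-1}$. Hence the right side of \eqref{eq:LLT} is positive for large $n$.
\end{proof}

From now on we keep the notation of Lemma~\ref{th:frame}. We call the $z_i$ \emph{rows} and the $p_i$ \emph{pivots}, and put
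\[
 M=2^K,\qquad C_1=Y+\langle z_1,\dots,z_\ell\rangle,\qquad f(c)=|T|/2+|c\setminus T| .
\]
Thus $f(c)$ is the mean weight of $c+Y$. Given $w$, a vector is \emph{good} if its weight is congruent to $w$ modulo $M$. The \emph{private set} $P_i$ consists of the coordinates of $z_i\setminus T$ that belong to no other row; it contains $p_i$. The row $z_i$ is \emph{sensitive} for a coset $x+C_1$ if the numbers of ones and zeros of $x$ on $P_i$ differ by $1$ or $2$. This does not depend on the representative $x$.

\begin{lemma}\label{th:steer}
Fix $\delta$, and let $n$ be large. Suppose that a coset of $C_1$ has at least $\delta n$ sensitive rows, contains a good vector, and contains vectors $c^-,c^+$ with $f(c^-)\le w-\delta n$ and $f(c^+)\ge w+\delta n$. Then it contains a vector of weight $w$.
\end{lemma}

\begin{proof}[\bf Proof]
At least $\delta n/2$ sensitive rows have the same difference $s\in\{1,2\}$. Put $\eta=\delta/(4K(K+1))$. We build disjoint sets of rows $\mathcal A$ and $\mathcal B$ in $\lceil\eta n\rceil$ steps.

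At each step, add to $\mathcal A$ a sensitive row $z_i\notin\mathcal A\cup\mathcal B$ with difference $s$. For each coordinate of $z_i\setminus(T\cup P_i)$ not yet covered by $\mathcal B$, add to $\mathcal B$ another row containing it. That row is not in $\mathcal A$, since otherwise the coordinate would have been covered earlier. Each step uses at most $K+1$ rows, so all steps can be carried out.

By (T2), the code $Y'=Y+\langle\mathcal B\rangle$ is $K$-tame. Outside its support, the rows of $\mathcal A$ reduce to their private sets. Let $\mu(c)$ be the mean weight of $c+Y'+\langle\mathcal A\rangle$. The chosen rows cover at most $\delta n/2$ coordinates outside $T$, so $\mu(c^-)<w<\mu(c^+)$. Adding a word of $Y$ does not change $\mu$, and adding a row changes it by at most $K$. Hence some $c$ in the coset has $|\mu(c)-w|\le K$.

Use the rows and a basis of $Y$ as coordinates on the coset. By Observation~\ref{th:poly}, adding fewer than $M$ of these generators to $c$ gives a good vector $c'$. Then $|\mu(c')-w|\le KM\le\sqrt n$. Lemma~\ref{th:LLT} applies to $c'+Y'+\langle\mathcal A\rangle$.
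\end{proof}

\begin{lemma}\label{th:start}
Fix $\delta$, let $n$ be large, and suppose $\ell\ge n/3+\delta n$. Then $C_1$ has at least $\delta n$ sensitive rows. If $4\mid w$, then $C_1$ also contains a good word.
\end{lemma}

\begin{proof}[\bf Proof]
At most $n/3$ private sets have three or more elements, and all other rows are sensitive for $C_1$. Apply Lemma~\ref{th:residues} to $C_1$. In case (i), take $x=0$. In case (ii), regard the pairs as the coordinates of a code of length $P$. Its dimension is at least $2P/3+\delta n-R\ge P/2+M$. By Corollary~\ref{th:half}, its weights take all even residues modulo $M$. Doubling them gives all multiples of $4$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:weights}]
The inequalities on $w$ imply $k\ge(1/3+\eps)n$. Take $\delta=\eps/10$. Then $\ell\ge n/3+\delta n$, and
\[
 f(0)=|T|/2\le w-\delta n,\qquad f(z_1+\dots+z_\ell)\ge\ell\ge w+\delta n .
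\]
Lemma~\ref{th:start} provides the sensitive rows, and a good word if $4\mid w$. If $w$ is even and $k\ge(1/2+\eps)n$, Corollary~\ref{th:half} provides a good word. Now apply Lemma~\ref{th:steer} to $C_1$.
\end{proof}

For Theorems~\ref{th:even} and~\ref{th:odd}, put $w=2m$, so that $d\le(2-\eps/2)w$. Recall that $\kappa(d)$ is bounded in terms of $\eps$. We choose $\delta$ sufficiently small in terms of $\eps$, and then $m$ sufficiently large. If a code has length $n\le4w$, redundancy $d+1$ and dimension $k\ge w-1$, then $k-n/3=(2k-d-1)/3\ge\eps w/7$. Therefore
\begin{equation}\label{eq:basic}
 \ell\ge n/3+\delta n,\qquad \ell\ge w-4\delta n,\qquad f(0)\le w-\delta n .
\end{equation}

\begin{lemma}\label{th:exact}
Let $C$ be an even code of length $n\le4w$, redundancy $d+1$ and dimension $k\ge w-1+\kappa(d)$. If $C_1$ contains a good word, then $C$ contains a word of weight $w$.
\end{lemma}

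\begin{proof}[\bf Proof]
Suppose that $C$ misses weight $w$. By \eqref{eq:basic} and Lemmas~\ref{th:steer} and~\ref{th:start}, we have $f<w+\delta n$ throughout $C_1$. The sum of all rows gives $|T|/2+\ell<w+\delta n$, so $|T|<10\delta n$.

Let $U=\supp C_1$ and $b=|U|-|T|-\ell$. Take a random sum of rows, including each independently with probability $3/4$. A coordinate outside $T$ that lies in $j\ge1$ rows equals $1$ with probability $(1-(-1/2)^j)/2\ge3/8$. Hence $3\ell/4+3b/8<w+\delta n$, and $b<2w/3+11\delta n$. It follows that
\[
 |T|+b\le0.7w,\qquad |U|\le1.75w .
\]
By Corollary~\ref{th:half}, every coset of $C_1$ in $C$ contains a good word. At least $\ell-b\ge\delta n$ private sets are singletons, and their rows are sensitive for every coset. So by Lemma~\ref{th:steer}, each $x\in C$ falls under one of two cases.
\begin{itemize}
\item[1)] $f>w-\delta n$ throughout $x+C_1$. A word of this coset that vanishes on the pivots has $f\le|x\setminus U|+0.7w$. So $|x\setminus U|>w/4$.
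\item[2)] $f<w+\delta n$ throughout $x+C_1$. A word of this coset that contains all pivots has $f\ge|x\setminus U|+\ell$. So $|x\setminus U|<5\delta n$.
\end{itemize}
Since $10\delta n<w/4$, the set $L=\{x\in C:\ |x\setminus U|<5\delta n\}$ is a subcode. By averaging, its support has fewer than $10\delta n$ coordinates outside $U$. So $n'=|\supp L|\le1.8w$. Every $x\in C\setminus L$ falls under case 1, and thus
\begin{equation}\label{eq:heavy}
 |x|\ge f(x)-|T|/2>w-6\delta n .
\end{equation}

Regard $L$ as a code of length $n'$. If $\dim L\ge w-1$, Lemma~\ref{th:pairs}(a) gives a word of weight $w$. Hence $\dim L\le w-2$. Take an information set $I$ of $L$. Let $C'$ consist of the words of $C$ that vanish on $I$, with those coordinates deleted. It has dimension $k-\dim L$ and redundancy $d+1$, and its nonzero words satisfy \eqref{eq:heavy}. Write $\kappa=\kappa(d)$.

If $\dim L\le w-3$, shorten $C'$ to dimension $\kappa+2$. The Griesmer bound gives
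\[
 d+\kappa+3\ge(w-6\delta n)(2-2^{-\kappa-1}).
\]
This contradicts $d<g_{\kappa+1}\le w(2-2^{-\kappa})$.

Finally, let $\dim L=w-2$, and put $\rho=n'-w+1$. The coset $\one+L$ has no vector of weight $\rho-1$. By Lemma~\ref{th:pairs}(b), or trivially if $\rho=0$, the code $L$ is spanned by words of weight $2$. So $L$ is a direct sum of full even-weight codes on disjoint blocks, and it contains all even weights up to its maximum. That maximum is at most $w-2=\dim L$, which forces every block to have odd size.

The set $I$ omits exactly one coordinate from each block. It therefore splits into $(w-2)/2$ words of weight $2$. With these, any nonzero word of $C'$ of weight at most $w$ could be extended to a word of $C$ of weight exactly $w$. Hence $C'$ has distance at least $w+2$. Deleting one more coordinate gives a code of dimension at least $\kappa+1$, redundancy $d$ and distance at least $w+1$. This contradicts $d<g_{\kappa+1}$.
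\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:even}]
The lower bound follows from \eqref{eq:N} and \eqref{eq:lower}. Put $n=d+w+\kappa(d)$ and suppose $n<\s_{2m}(d)$. Observation~\ref{th:translate} gives an even code of redundancy $d+1$ and dimension $w-1+\kappa(d)$ that misses weight $w$. Since $4\mid w$, Lemma~\ref{th:start} and \eqref{eq:basic} show that $C_1$ contains a good word. This contradicts Lemma~\ref{th:exact}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:fail}]
Take the nonzero vectors of $\lfloor d/2\rfloor$ independent two-dimensional subspaces of $\Z_2^d$. Every zero-sum subsequence is a union of these triples. As $3\nmid2m$, we get $\s_{2m}(d)>3\lfloor d/2\rfloor$.

If the theorem were false, there would be a sequence of pairs $(m,d)$ with $m\to\infty$, $d/m\to4+\alpha$, $\eps\le\alpha\le0.4$, and $N(d,2m+1)\ge3d/2-2m-o(m)$. After shortening, we would have codes of length $(4+3\alpha/2+o(1))m$, redundancy $d$ and distance greater than $2m$. Put $\xi=3\alpha/(8+3\alpha)\le3/23$. These codes have rate $\xi/3+o(1)$ and relative distance at least $(1-\xi)/2-o(1)$. But
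\[
 H\Bigl(\frac{1-\sqrt{1-\xi^2}}2\Bigr)\le\frac{\xi^2}{3.9}\log_2\frac{3.9\,e}{\xi^2}\le0.32\,\xi
 \qquad(0<\xi\le3/23),
\]
contrary to Theorem~\ref{th:MRRW}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:odd}]
The lower bound follows from \eqref{eq:N} and \eqref{eq:lowerodd}. Put $\kappa=\kappa(d-1)$ and $n=2d+2\kappa+5$, so that $2w<n\le4w$. Suppose $n<\s_{2m}(d)$. Then some even code $C$ of length $n$ and dimension $k=d+2\kappa+4$ misses weight $w$. We have $\ell\ge n/2-3\delta n$. We shall find a coset of $C_1$ in $C$ that satisfies the four hypotheses of Lemma~\ref{th:steer}.

\emph{A vector with small $f$.}
Since $n$ is odd, the dot product is nondegenerate on the space of even vectors. So its rank on $C$ is at least $2k-(n-1)=2\kappa+4$. It is the bilinear form associated with the quadratic form $Q(x)=|x|/2\bmod2$. Thus $|\E(-1)^{Q+\lambda}|\le\gamma:=2^{-\kappa-2}$ for every linear form $\lambda$ on $C$. It follows that
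\[
 \Pr(\lambda=1\mid Q=1)\le\frac1{2(1-\gamma)} .
\]
The word $\bar x=x+\sum_ix_{p_i}z_i$ depends linearly on $x$ and vanishes on the pivots. Also $d\le g_{\kappa+1}\le2w(1-2\gamma)$. By averaging, some $x\in C$ with $Q(x)=1$ has
\[
 f(\bar x)\le\frac{n-\ell}{2(1-\gamma)}\le\frac{d+1+3\delta n}{2(1-\gamma)}\le w-D,
 \qquad\text{where } D=\gamma n/5 .
\]
Let $X=x+C_1$. We may assume $\delta\le10^{-4}\gamma^2$.

\emph{Sensitive rows.}
Let $\nu$ be the number of rows sensitive for $X$. Each non-sensitive row with $|P_i|=2$ contributes $1$ to $f(\bar x)$, so there are at most $n/2-D$ of them. Rows with $|P_i|=1$ are sensitive, and $\sum(|P_i|-2)\le n-2\ell\le6\delta n$. So at most $\nu+6\delta n$ rows have $|P_i|\ge3$. Hence $\ell\le n/2-D+2\nu+6\delta n$, which gives $\nu\ge D/3\geq\delta n$.

\emph{A vector with large $f$.}
Since $\kappa(d)\le\kappa+1$, Lemma~\ref{th:exact} shows that $C_1$ has no good word. By Corollary~\ref{th:half}, $|\supp C_1|\ge2\ell-2M\ge n-7\delta n$. Choose a word of $X$ that has more ones than zeros on the private set of every sensitive row. Put $t=\nu/(2n)$. Independently add each sensitive row with probability $(1-t)/2$, and each other row with probability $1/2$. A coordinate outside $T$ that lies in two or more rows then equals $1$ with probability at least $(1-t^2)/2$. So the expectation of $f$ is at least
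\[
 \frac{|\supp C_1|}2+\frac{t\nu}2-\frac{t^2n}2\;\ge\;\frac n2-4\delta n+\frac{\nu^2}{8n}\;\ge\; w+\delta n .
\]

\emph{A good vector.}
We have $|x|\equiv w\pmod4$. Apply Lemma~\ref{th:residues} to $C_1$. In case (i) we are done. In case (ii), the subcode on the $P$ pairs has dimension $k'\ge n/6+2P/3-4\delta n$. Since $k'\le P\le n/2$, this gives
\[
 P\ge n/2-12\delta n,\qquad P-k'\le4\delta n .
\]
By Observation~\ref{th:poly}, adding at most three generators of $C_1$ to $\bar x$ gives a word $c$ with $|c|\equiv w\pmod4$ and $f(c)\le w-D+3K$. At least $1/8$ of the words in $c+Y$ satisfy the same congruence. The weights in $c+Y$ have mean $f(c)$ and variance at most $K^2n/4$. So some $y\in X$ has $|y|\equiv w\pmod4$ and $|y|\le n/2-D+\delta n$.

The word $y$ has equal entries on $P'\ge P-|y|\ge D-13\delta n$ of the pairs. The words of $C_1$ that are unions of these $P'$ pairs form a code of dimension at least $P'-4\delta n\ge P'/2+M$. Apply Corollary~\ref{th:half} with the pairs as coordinates. It shows that adding such words can change $|y|$ by any multiple of $4$ modulo $M$. So $X$ contains a good word.

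Lemma~\ref{th:steer} now gives a word of weight $w$ in $C$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AAB} E.~Abbe, N.~Alon, A.~S.~Bandeira, Linear Boolean classification, coding and ``the critical problem'', Proc. IEEE Int. Symp. Inform. Theory, 2014.

\bibitem{BCZ} L.~Bassalygo, G.~Cohen, G.~Z\'emor, Codes with forbidden distances, Discrete Math. 213 (2000) 3--11.

\bibitem{BM} L.~D.~Baumert, R.~J.~McEliece, A note on the Griesmer bound, IEEE Trans. Inform. Theory 19 (1973) 134--135.

\bibitem{BetMun} K.~Betsumiya, A.~Munemasa, On triply even binary codes, J. London Math. Soc. 86 (2012) 1--16.

\bibitem{BL} A.~Bhowmick, S.~Lovett, Bias vs structure of polynomials in large fields, and applications in effective algebraic geometry and coding theory, arXiv:1506.02047.

\bibitem{Edmonds} J.~Edmonds, Minimum partition of a matroid into independent subsets, J. Res. Nat. Bur. Standards 69B (1965) 67--72.

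\bibitem{EFIN} H.~Enomoto, P.~Frankl, N.~Ito, K.~Nomura, Codes with given distances, Graphs Combin. 3 (1987) 25--38.

\bibitem{EGZ} P.~Erd\H{o}s, A.~Ginzburg, A.~Ziv, Theorem in the additive number theory, Bull. Res. Council Israel 10F (1961) 41--43.

\bibitem{Gao} W.~Gao, On zero-sum subsequences of restricted size II, Discrete Math. 271 (2003) 51--59.

\bibitem{GHPS} W.~Gao, D.~Han, J.~Peng, F.~Sun, On zero-sum subsequences of length $k\exp(G)$, J. Combin. Theory Ser. A 125 (2014) 240--253.

\bibitem{GT} B.~Green, T.~Tao, Linear equations in primes, Ann. of Math. 171 (2010) 1753--1850.

\bibitem{Janzer} O.~Janzer, Polynomial bound for the partition rank vs the analytic rank of tensors, Discrete Anal. (2020), Paper No.~7.

\bibitem{Liu} X.~Liu, On divisible codes over finite fields, Ph.D. thesis, California Institute of Technology, 2006.

\bibitem{MS} F.~J.~MacWilliams, N.~J.~A.~Sloane, The Theory of Error-Correcting Codes, North-Holland, 1977.

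\bibitem{MRRW} R.~J.~McEliece, E.~R.~Rodemich, H.~Rumsey, L.~R.~Welch, New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities, IEEE Trans. Inform. Theory 23 (1977) 157--166.

\bibitem{MZ} D.~Mirandola, G.~Z\'emor, Critical pairs for the Product Singleton Bound, IEEE Trans. Inform. Theory 61 (2015) 4928--4937.

\bibitem{Nguyen} H.~H.~Nguyen, Local leakage resilience of Shamir secret sharing: below half threshold rate, arXiv:2610.17711.

\bibitem{Sauer} N.~Sauer, On the density of families of sets, J. Combin. Theory Ser. A 13 (1972) 145--147.

\bibitem{Sid} A.~Sidorenko, On generalized Erd\H{o}s--Ginzburg--Ziv constants for $\Z_2^d$, J. Combin. Theory Ser. A 174 (2020) 105254; arXiv:1808.06555.

\bibitem{VW} E.~Viola, A.~Wigderson, Norms, XOR lemmas, and lower bounds for polynomials and protocols, Theory Comput. 4 (2008) 137--168.

\bibitem{WZ} G.~Wang, X.~Zeng, The equality $s(G)=\eta(G)+\exp(G)-1$ fails for $G=C_2^7\oplus C_6$, arXiv:2611.01972.

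\bibitem{Ward} H.~N.~Ward, Divisible codes, Arch. Math. 36 (1981) 485--494.

\bibitem{ZZ} H.~Zhang, S.~Zhang, Generalized Erd\H{o}s--Ginzburg--Ziv constants for finite abelian groups of rank three, arXiv:2610.21577.

\end{thebibliography}

\end{document}
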